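\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rq}[Thm]{Remark}

\newcommand{\N}{\mathbf N}\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}\newcommand{\R}{\mathbf R}
\newcommand{\uu}{\mathfrak u}\newcommand{\hh}{\mathfrak h}
\newcommand{\vv}{\mathfrak v}\newcommand{\lf}{\mathfrak l}
\newcommand{\mm}{\mathfrak m}\newcommand{\ww}{\mathfrak w}
\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\Earr}{\mathrm{Earr}}
\newcommand{\wtl}{\widetilde}
\DeclareMathOperator{\Cone}{Cone}\DeclareMathOperator{\Kill}{Kill}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\wt}{wt}
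\DeclareMathOperator{\im}{im}\DeclareMathOperator{\Ho}{H}

\title[Homotopy groups of asymptotic cones]{Homotopy groups of asymptotic cones of Lie groups, with and without the SOL obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fundamental group of an asymptotic cone of a connected Lie group is trivial, or is a rational vector space of continuum dimension, or contains the Hawaiian earring group, and we read off from the Lie algebra which case occurs. Velut showed that the SOL obstruction leads to the third case. We prove the converse, and compute the fundamental group whenever this obstruction is absent.

We also treat all higher degrees: if the origin is interior to a $k$-simplex spanned by principal weights, then the $k$-th homotopy and homology groups of the cone contain $\Z^\N$.
\end{abstract}

\maketitle
\tableofcontents

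\section{Introduction}

\subsection{Motivations}

The homotopy groups of asymptotic cones are quasi-isometry invariants, and for a Lie group one would like to compute them from the Lie algebra. It suffices to consider \emph{real triangulable} groups, that is, closed connected groups of real triangular matrices, as each connected Lie group is quasi-isometric to one of them \cite[Lemma 3.A.1]{CT17}.

Let $G$ be such a group. Its \emph{exponential radical} $U$ is the intersection of its lower central series. The Lie algebra $\uu$ of $U$ is nilpotent, and a Cartan subgroup of $G$ grades it by \emph{weights}, which are homomorphisms $G\to\R$. The weights of $\uu/[\uu,\uu]$ are nonzero and are called \emph{principal}. One says that $G$ has the \emph{SOL obstruction} if $0$ lies on a segment joining two principal weights, and the \emph{homological obstruction} if the weight zero part $\Ho_2(\uu)_0$ is nonzero. Both conditions come from Abels \cite{Ab}. Cornulier and Tessera \cite{CT17} proved that the Dehn function of $G$ is exponential when one of them holds, and polynomially bounded otherwise.

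Let $\Earr$ be the Hawaiian earring. Extending work of Burillo \cite{Bu} on the group SOL, Velut recently obtained the following.

\begin{Thm}[{\cite[Theorems 1.2.2 and 1.2.3]{Ve}}]\label{thm:velut}
If $G$ has the SOL obstruction, then for every non-principal ultrafilter $\omega$ the group $\pi_1(\Cone_\omega G)$ contains $\pi_1(\Earr)$, and $\Ho_1(\Cone_\omega G;\Z)$ contains $\Z^\N$.
\end{Thm}

Without the SOL obstruction, the fundamental group was known in special cases. It is trivial when the Dehn function is quadratic \cite{Pap}, and it is abelian and uncountable for certain central quotients, such as Abels' first group modulo its center \cite{CT13}. Velut asks three questions about cones \cite[\S1.5]{Ve}. Is $\pi_1$ abelian in the absence of the SOL obstruction? Does the homological obstruction make it nontrivial? If $k$ is least such that $0$ lies in the convex hull of $k+1$ principal weights, are $\pi_k$ and $\Ho_k$ large? We answer all three positively.

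\subsection{Main results}

The \emph{Killing module} $\Kill(\uu)$ is the quotient of $\Sym^2\uu$ by the relations $[x,y]\cdot z=x\cdot[y,z]$. It inherits the grading.

\begin{Thm}\label{thm:main}
Let $G$ be a real triangulable group, let $\omega$ be a non-principal ultrafilter, and put $\pi=\pi_1(\Cone_\omega G)$.
\begin{enumerate}
\item $G$ has the SOL obstruction if and only if $\pi$ is nonabelian, if and only if $\pi$ contains $\pi_1(\Earr)$.
\item Suppose that $G$ does not have the SOL obstruction. If $\Ho_2(\uu)_0=0$ and $\Kill(\uu)_0=0$, then $\pi$ is trivial. Otherwise $\pi$ is a $\Q$-vector space of dimension $2^{\aleph_0}$.
\end{enumerate}
\end{Thm}

We prove (2), with a formula for $\pi$ (Theorem \ref{thm:technical}). Item (1) then follows from Theorem \ref{thm:velut}. In particular, the SOL obstruction is a quasi-isometry invariant.

\begin{Cor}\label{cor:dehn}
Suppose that $G=U\rtimes\R^d$. Its Dehn function is at most quadratic if and only if $G$ does not have the SOL obstruction and $\Ho_2(\uu)_0=\Kill(\uu)_0=0$.
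\end{Cor}

Indeed, the conditions are sufficient by \cite[Theorem F]{CT17}. They are necessary by Theorem \ref{thm:main}, since a quadratic Dehn function forces simply connected cones \cite{Pap}.

\begin{Rq}
Cornulier and Tessera announced that asymptotic cones would show, in many cases, that $\Kill(\uu)_0\ne0$ rules out a quadratic Dehn function \cite[\S1.4]{CT17}. The idea that the cone detects this module is thus theirs. Abels' second group has neither obstruction and has $\Kill(\uu)_0\neq0$ \cite[\S1.5.4]{CT17}. Its Dehn function is at most cubic, and by Theorem \ref{thm:main} none of its cones is simply connected.
\end{Rq}

Our second result needs no minimality assumption on $k$.

\begin{Thm}\label{thm:higher}
Let $G$ be a real triangulable group and $k\geq2$. Suppose that $k+1$ principal weights are the vertices of a $k$-simplex containing $0$ in its relative interior. Then, for every non-principal ultrafilter $\omega$, the group $\pi_k(\Cone_\omega G)$ contains a copy of $\Z^\N$ on which the Hurewicz map to $\Ho_k(\Cone_\omega G;\Z)$ is injective.
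\end{Thm}

\subsection{Sketch of proof}

The cone is a union of copies of a Carnot group, indexed by the points of $U$ over a valued field $K$. In the absence of the SOL obstruction, the contracted subgroups of $U(K)$ amalgamate to a central extension of $U(K)$. We rebuild the cone from this extension and show that the new space is simply connected. The fundamental group is then a completion of the kernel, by the mechanism of \cite[Theorem 1.3]{CT13}. The extension need not come from a Lie group, and the main point is that its small relations follow from small relators. We deduce this from a description of the kernel by K\"ahler differentials.

For Theorem \ref{thm:higher} we need a sphere in a coset complex of a nilpotent group with $k+1$ generators. This complex need not be $(k-1)$-connected. We show that its homology in degree $j<k$ is built from modules on which at most $j-1$ generators act nontrivially. Such modules are too small to obstruct the Hurewicz map in degree $k$.

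\subsection{Outline of the paper}

Section \ref{sec:prelim} gathers background, and Section \ref{sec:setup} states the formula for $\pi_1$. Its proof is divided into an algebraic part (Section \ref{sec:alg}) and a geometric part (Section \ref{sec:loops}). Sections \ref{sec:spheres} and \ref{sec:scale} prove Theorem \ref{thm:higher}, and depend only on Section \ref{sec:prelim}.

\subsection{Open questions}

We do not address the question of \cite{Ve} on higher filling functions. It also remains to characterize the groups whose cones are $k$-connected, for $k\geq2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Amalgams of tame subgroups}

We pass freely, through $\exp$, between nilpotent Lie algebras over $\Q$ and uniquely divisible nilpotent groups. If some subspaces generate the algebra, their exponentials generate the group. Lower central series are denoted by $C^i$. All gradings have finitely many weights, lying in a finite-dimensional real vector space $V$. A finite subset of $V$ is \emph{tame} if its convex hull misses $0$, that is, if some linear form is positive on it. Two nonzero weights are \emph{quasi-opposite} if they do not form a tame set.

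\begin{Lem}\label{lem:brackets}
Let $W\subset V$ be a subspace. Consider an iterated bracket of homogeneous elements which has weight in $W$, and which has an entry of weight outside $W$. It is a linear combination of terms $[x,y]$, where $x,y$ have weights outside $W$ and are iterated brackets which together use the same entries.
\end{Lem}

\begin{proof}
Work in the free Lie algebra on the entries. By the Jacobi identity, the homogeneous elements of weight outside $W$ and their pairwise brackets span an ideal.
\end{proof}

Call a graded nilpotent Lie algebra $\hh$ over $\Q$, of any dimension, \emph{$2$-tame} if it is generated by spaces $\hh_\alpha$, $\alpha\in\Pi$, where $\Pi$ contains neither $0$ nor a quasi-opposite pair. Its \emph{blow-up} is
\[
\wtl\hh=\wtl\hh_0\oplus\bigoplus_{\beta\neq0}\hh_\beta,\qquad
\wtl\hh_0=(\Lambda^2_\Q\hh)_0/\partial(\Lambda^3_\Q\hh)_0,
\]
where $\partial(x\wedge y\wedge z)=[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y$. It maps onto $\hh$ by $x\wedge y\mapsto[x,y]$. Brackets are computed from the images in $\hh$, using $\wedge$ when the total weight is zero. The blow-up is a central extension of $\hh$, and is still generated by the $\hh_\alpha$, $\alpha\in\Pi$.

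The \emph{tame subgroups} are the groups $H_\sigma=\exp\bigoplus_{\sigma(\beta)>0}\hh_\beta$, for $\sigma\in V^*$. Let $\widehat H$ be their amalgam along their intersections. The next result is due to Abels \cite{Ab} and Cornulier--Tessera \cite{CT17}. We include a proof in the generality that we need.

\begin{Thm}\label{thm:amalgam}
If $\hh$ is $2$-tame, the natural map $\widehat H\to\exp\wtl\hh$ is an isomorphism.
\end{Thm}

\begin{proof}
Of two quasi-opposite weights on a line $\ell$, at least one, say $\beta$, is not a positive multiple of an element of $\Pi$. By Lemma \ref{lem:brackets},
\begin{equation}\label{eq:off}
(C^i\hh)_\beta\subset\sum[(C^{i_1}\hh)_\gamma,(C^{i_2}\hh)_\delta]
\qquad(\gamma,\delta\notin\ell,\ \gamma+\delta=\beta,\ i_1+i_2\geq i).
\end{equation}

\emph{Nilpotency.} Let $S_i\subset\widehat H$ consist of the exponentials of homogeneous elements of $C^i\hh$ of nonzero weight. If the weights $\gamma,\delta$ of $x\in S_i$ and $y\in S_j$ are not quasi-opposite, the commutator $(x,y)=xyx^{-1}y^{-1}$ can be computed in a tame subgroup. It is a product of elements of $S_{i+j}$ of weights $p\gamma+q\delta$, with $p,q\geq1$. We will also use the identity
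\begin{equation}\label{eq:comm}
(xx',yy')=(x,y)\quad\text{whenever}\quad(x',y)=(x',y')=(x,y')=1.
\end{equation}
Let $N_m$ be the normal subgroup generated by $S_m$ and the $(S_i,S_j)$ with $i+j\geq m$. Then $N_1=\widehat H$, and $N_m=1$ for large $m$. We work modulo $N_{m+1}$ and show that $N_m$ is central. This is clear for $S_m$. It remains to treat, for each line $\ell$, the normal closure $D_\ell$ of the commutators $(x,y)$, where $x\in S_i$ and $y\in S_j$ have quasi-opposite weights on $\ell$ and $i+j=m$.

The elements of $S_1$ of weight outside $\ell$ generate a normal subgroup $M_\ell$. By \eqref{eq:comm}, conjugation by one of them fixes $(x,y)$. Hence $M_\ell$ centralizes $D_\ell$.

Let $D'$ be generated by $S_m$ and the $D_{\ell'}$ with $\ell'\neq\ell$. By \eqref{eq:off}, we may assume that $x$ is a product of elements of $S_{i+1}$, which commute with $y$, and of commutators $(x_1,x_2)$, where $x_t\in S_{i_t}$ has weight outside $\ell$ and $i_1+i_2\geq i$. Modulo $D'$, conjugation by $y$ fixes $(x_1,x_2)$, again by \eqref{eq:comm}. So $D_\ell\subset D'$. An element of $S_1$ of weight on $\ell$ belongs to every $M_{\ell'}$ with $\ell'\ne\ell$, so it centralizes $D'$. Thus $D_\ell$ is central.

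\emph{Unique divisibility.} Let $Y$ be the union of the classifying spaces of the $H_\sigma$ inside that of $\exp\hh$. Then $\pi_1Y=\widehat H$. The reduced integral homology of a uniquely divisible nilpotent group is a $\Q$-vector space, and by Mayer--Vietoris so is that of $Y$. The exact sequences
\[
\Ho_2(Y)\to\Ho_2(\widehat H/C^i\widehat H)\to C^i\widehat H/C^{i+1}\widehat H\to0\qquad(i\geq2)
\]
show inductively that the lower central quotients are $\Q$-vector spaces. So $\widehat H=\exp\widehat\hh$ for some Lie algebra $\widehat\hh$.

\emph{Identification.} For $\beta\neq0$ let $\ww_\beta$ be the copy of $\hh_\beta$ in $\widehat\hh$, and put $\ww_0=\sum_{\beta\ne0}[\ww_\beta,\ww_{-\beta}]$. We have $[\ww_\beta,\ww_\gamma]\subset\ww_{\beta+\gamma}$ when $\beta,\gamma,\beta+\gamma\neq0$. This is clear for a tame pair, and \eqref{eq:off} with the Jacobi identity reduces a quasi-opposite pair to tame pairs. The same reduction rewrites $[\ww_\beta,\ww_{-\beta}]$ using weights outside $\R\beta$. To prove $[[\ww_\beta,\ww_{-\beta}],\ww_\gamma]\subset\ww_\gamma$ for $\gamma\ne0$, we may therefore assume $\gamma\neq\pm\beta$, and then the Jacobi identity gives it.

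Hence $\widehat\hh=\sum\ww_\beta$, and the kernel of $\widehat\hh\to\hh$ lies in $\ww_0$ and is central. The bracket then induces a surjection $\wtl\hh_0\to\ww_0$, which is a section of $\ww_0\to\wtl\hh_0$. So $\widehat\hh\cong\wtl\hh$.
\end{proof}

\subsection{The Robinson field}\label{subsec:field}

Fix $\omega$. For real sequences $f=(f_n)$ of at most exponential growth, put $\nu(f)=\lim_\omega\frac1n\log|f_n|$. Modulo those with $\nu=-\infty$, these sequences form a real closed field $K\supset\R$; see \cite{KT}. Write $K_r=\{\nu\leq r\}$, $\nu^+=\max(\nu,0)$ and $\tau^r=(e^{rn})_n$. The valuation ring is $\cO=K_0$.

Let $\Omega=\Omega^1_{K/\Q}$. For $\eta\in\Omega$, let $\nu(\eta)$ be the infimum of those $r$ for which $\eta$ is a sum of terms $f\,dg$ with $f\in K_r$ and $g\in\cO$. If $f\neq0$, one of $g=|f|^{\pm1/n}$ lies in $\cO$, and $df=\pm nf\,dg/g$. Letting $n\to\infty$ gives
\begin{equation}\label{eq:df}
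\nu(df)\leq\nu(f).
\end{equation}
On tensor products with finite-dimensional real vector spaces, $\nu$ denotes the maximum over coordinates. We use two classical facts.

\smallskip
\noindent(F1) For a valuation ring containing $\Q$, the module of differentials over $\Q$ is torsion-free. This follows from Zariski's local uniformization; see also \cite[Corollary 6.5.21]{GR}. So $\Omega_\cO=\Omega^1_{\cO/\Q}$ embeds in $\Omega$.

\smallskip
\noindent(F2) In residue characteristic zero, a valued field has a unique maximal immediate extension \cite{Ka}.

\smallskip
Let $F$ be a maximal subfield of $\cO$ containing $\R(\xi_0)$, where $\xi_0=(n)_n$ is transcendental over $\R$. As $K$ is real closed, $F$ maps onto the residue field. By (F2), $K$ embeds in the field $\mathbb K$ of Hahn series $\sum a_r\tau^r$ over $F$, preserving $F$, the $\tau^r$ and $\nu$. On $\mathbb K$ we have the derivation $\theta(\sum a_r\tau^r)=\sum ra_r\tau^r$, which satisfies $\nu^+(\theta f)=\nu^+(f)$. We also have the coefficientwise extensions of the derivations of $F$. Each of these derivations induces a $K$-linear map $\Omega\to\mathbb K$, denoted by the same letter, which does not increase $\nu$.

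\subsection{A model for the cone}\label{subsec:model}

Let $N=G/U$ and $A=N/[N,N]$, so that weights lie in $A^*$. By \cite[Theorem 4.4]{Co11}, $\Cone_\omega G$ is bi-Lipschitz to the cone of $U\rtimes N$, where $n\in N$ acts on $\uu_\beta$ by the scalar $e^{\beta(n)}$. In this group, $|un|$ is comparable to $\log(1+\|\log u\|)+|n|_N$, up to multiplicative and additive constants \cite{Os}.

By \cite{Pan}, $B=\Cone_\omega N$ is a Carnot group with first layer $A$. Weights define homomorphisms $B\to\R$, which are linear in exponential coordinates. We scale the metric $d$ of $B$ so that the principal weights are $1$-Lipschitz.

Let $s$ be the nilpotency class of $\uu$, let $\vv$ be a graded complement of $[\uu,\uu]$, and put $\uu_K=\uu\otimes_\R K$ and $U(K)=\exp\uu_K$. For $b\in B$ and $r>0$, the spaces $\vv_\alpha\otimes K_{\alpha(b)+r}$ generate the Lie algebra
\begin{equation}\label{eq:ubr}
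\uu_{b,r}=\sum_{i,\beta}(C^i\uu)_\beta\otimes K_{\beta(b)+ir},
\end{equation}
which is a free $\cO$-module. Put $l_b(u)=\inf\{r>0:u\in\exp\uu_{b,r}\}$. This is an ultrametric length function, and $l_b\leq l_{b'}+d(b,b')$. Therefore
\begin{equation}\label{eq:rho}
\rho\big((u,b),(u',b')\big)=\max\big(d(b,b'),\,l_b(u^{-1}u'),\,l_{b'}(u^{-1}u')\big)
\end{equation}
is a pseudometric on $U(K)\times B$. Let $X$ be the associated metric space, with points $[u,b]$.

By \eqref{eq:ubr}, $l_b(\exp\sum x_\beta)$ is comparable to $\max_\beta(\nu(x_\beta)-\beta(b))^+$. Applying the length estimate to $(un)^{-1}u'n'$ and passing to the limit shows that \emph{$X$ is bi-Lipschitz to $\Cone_\omega G$}. In particular $X$ is complete. Similar models appear in \cite{KT} and \cite[\S9]{Co08}.

\section{Setup of proof}\label{sec:setup}

Until the end of Section \ref{sec:loops}, $G$ does not have the SOL obstruction. Then $\uu_K$ and all the $\uu_{b,r}$ are $2$-tame Lie algebras over $\Q$. Let $\wtl\uu$ and $\wtl\uu_{b,r}$ be their blow-ups, put $\wtl U=\exp\wtl\uu$, and let
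\[
Z=\ker\big(\wtl U\to U(K)\big).
\]
Thus $Z$ is the weight zero part of the second homology of $\uu_K$, viewed as a Lie algebra \emph{over $\Q$}. Let $\Gamma_{b,r}$ be the image of $\exp\wtl\uu_{b,r}$ in $\wtl U$, and define $l_b$ on $\wtl U$ using these subgroups.

\begin{Thm}\label{thm:technical}
The group $\pi_1(X)$ is isomorphic to the completion
\[
\widehat Z=\varprojlim_{r\to0}Z/(Z\cap\Gamma_{1,r}).
\]
This $\Q$-vector space is zero if $\Ho_2(\uu)_0=\Kill(\uu)_0=0$, and has dimension at least $2^{\aleph_0}$ otherwise.
\end{Thm}

As $X$ has at most $2^{\aleph_0}$ points, and hence at most $2^{\aleph_0}$ loops, this implies Theorem \ref{thm:main}.

\section{The algebraic study}\label{sec:alg}

\subsection{A cocycle with values in differentials}

We adapt the usual cocycle of current algebras \cite{KL,NW}. Fix a homogeneous real basis $(e_i)$ of $\uu$, and put $\nabla(\sum f_ie_i)=\sum e_i\otimes df_i$. Let $\kappa:\uu\times\uu\to\Kill(\uu)_0$ be the canonical invariant form. Define
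\[
\cE=\big((\Lambda^2\uu)_0\otimes_\R K\big)\oplus\big(\Kill(\uu)_0\otimes_\R\Omega\big)
\]
and the $\Q$-linear map $\Phi:(\Lambda^2_\Q\uu_K)_0\to\cE$ by
\[
\Phi(x\wedge y)=\big(x\wedge y,\ \kappa(x,\nabla y)-\kappa(\nabla x,y)\big).
\]
By \eqref{eq:df}, $\nu(\Phi(x\wedge y))\leq\nu(x)+\nu(y)$. For $f\in K$ we have
\begin{equation}\label{eq:leib}
\begin{aligned}
\Phi(fx\wedge y)&=f\Phi(x\wedge y)-\kappa(x,y)\,df,\\
\Phi(x\wedge fy)&=f\Phi(x\wedge y)+\kappa(x,y)\,df.
\end{aligned}
\end{equation}
Let $c(x\wedge y\wedge z)=\kappa([x,y],z)$. By \eqref{eq:leib}, multiplying any one of the three arguments of $\Phi\circ\partial$ by $f$ has the same effect. So $\Phi\circ\partial$ factors through a $\Q$-linear map $D:(\Lambda^3\uu)_0\otimes_\R K\to\cE$, and
\begin{equation}\label{eq:D}
D(f\xi)=fD(\xi)-c(\xi)\,df.
\end{equation}
For real $\xi$, the second component of $D\xi$ only involves differentials of real numbers. In particular $D$ does not increase $\nu$.

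\begin{Lem}\label{lem:D}
Every $e\in\im D$ can be written $D\xi$ with $\nu(\xi)\leq\nu^+(e)$.
\end{Lem}

\begin{proof}
On the real space $(\Lambda^3\uu)_0$, the map $D$ is $\R$-linear in restriction to $\ker c$. Choose a real basis $(\xi_j)$ adapted to the flag
\[
(\Lambda^3\uu)_0\supset\ker\partial\supset\ker\partial\cap\ker c\supset\ker\partial\cap\ker c\cap\ker D.
\]
It splits into four successive blocks. Write $e=D(\sum f_j\xi_j)$, omitting the last block, which contributes nothing. We show that $\nu(f_j)\leq\nu^+(e)$ block by block, each time subtracting from $e$ the terms already treated.

In the first block the $\partial\xi_j$ are independent, so the bound follows from the first component of $e$. In the second block the $c(\xi_j)$ are independent. Applying $\theta$ to the second component gives $-\sum c(\xi_j)\theta f_j$, whence the bound.

What is left is $\sum f_jD\xi_j$, where the $D\xi_j$ are $\R$-independent and only involve differentials of reals. Derivations of $\R$ separate the points of $\Omega^1_{\R/\Q}$, and they extend to $F$ and to $\mathbb K$. Applying them recovers each $f_j$ without increasing $\nu$.
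\end{proof}

\subsection{Small relations}

We abbreviate $\uu_{1,r}$ to $\uu_{(r)}$, so that $\uu\otimes K_r\subset\uu_{(r)}\subset\uu\otimes K_{sr}$. The elements $w_\lambda$ below are the welding relations of \cite{CT17}.

\begin{Lem}\label{lem:weld}
Let $\hh=\uu_{(r)}$. For $\lambda\in\cO$ and $x,y\in\hh$ of opposite weights, let $w_\lambda(x,y)\in\wtl\hh_0$ be the class of $\lambda x\wedge y-x\wedge\lambda y$. Then $(x\cdot y)\otimes d\lambda\mapsto w_\lambda(x,y)$ defines an additive map $\Kill_\cO(\hh)_0\otimes_\cO\Omega_\cO\to\wtl\hh_0$.
\end{Lem}

\begin{proof}
The expression is additive in each variable and symmetric in $x,y$. Expanding $\partial(\lambda x\wedge y\wedge z-x\wedge\lambda y\wedge z)$ gives $w_\lambda([y,z],x)=w_\lambda(y,[z,x])$, so it is invariant. For $\mu\in\cO$, invariance yields
\[
w_\lambda(\mu[x_1,x_2],y)=w_\lambda(x_1,\mu[x_2,y])=w_\lambda([x_1,x_2],\mu y).
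\]
One of two opposite weights is not principal, and its weight space lies in $[\hh,\hh]$. Hence $w_\lambda(\mu x,y)=w_\lambda(x,\mu y)$ in general. Finally, the Leibniz rule $w_{\lambda\mu}(x,y)=w_\lambda(\mu x,y)+w_\mu(x,\lambda y)$ holds by definition.
\end{proof}

\begin{Lem}\label{lem:inj}
If $\zeta\in(\Lambda^2_\Q\uu_{(r)})_0$ and $\Phi\zeta\in\im D$, then $\zeta$ vanishes in the blow-up of $\uu_{(4s^2r)}$.
\end{Lem}

\begin{proof}
Put $r'=2sr$ and $r''=2sr'$. By Lemma \ref{lem:D}, $\Phi\zeta=D\xi$ with $\nu(\xi)\leq r'$. Lift $\xi$ to $(\Lambda^3_\Q\uu_{(r')})_0$ and subtract its boundary. We may thus assume that $\zeta\in(\Lambda^2_\Q\uu_{(r')})_0$ and $\Phi\zeta=0$.

As $\uu_{(r')}$ is free over $\cO$, the vanishing of the first component means that $\zeta$ is zero in $\Lambda^2_\cO\uu_{(r')}$. So $\zeta=\sum(\lambda_jx_j\wedge y_j-x_j\wedge\lambda_jy_j)$ with $\lambda_j\in\cO$. By \eqref{eq:leib}, we have $\sum\kappa(x_j,y_j)\,d\lambda_j=0$ in $\Kill(\uu)_0\otimes\Omega$. By (F1), this equality already holds in $(\Kill(\uu)_0\otimes K_{r''})\otimes_\cO\Omega_\cO$. The inclusions
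\[
\Sym^2_\cO\uu_{(r')}\subset(\Sym^2\uu)\otimes K_{r''}\subset\Sym^2_\cO\uu_{(r'')}
\]
respect the invariance relations. Hence $\sum(x_j\cdot y_j)\otimes d\lambda_j$ is zero in $\Kill_\cO(\uu_{(r'')})_0\otimes_\cO\Omega_\cO$, and Lemma \ref{lem:weld} concludes.
\end{proof}

By \eqref{eq:df} and \eqref{eq:leib}, every $e\in\cE$ with $\nu^+(e)<r$ is the image under $\Phi$ of an element of $(\Lambda^2_\Q\uu_{(r)})_0$. Together with Lemma \ref{lem:inj}, this shows that $\Phi$ induces isomorphisms
\begin{equation}\label{eq:Z}
\wtl\uu_0\cong\cE/\im D,\qquad Z\cong\ker\big(\cE/\im D\to\uu_0\otimes K\big),
\end{equation}
where the last map is the bracket on the first component. For $z\in Z$, let $|z|$ be the infimum of $\nu^+$ over its representatives in $\cE$.

\begin{Prop}\label{prop:control}
For all $b\in B$ and $r>0$:
\begin{enumerate}
\item the kernel of $\wtl\uu_{b,r}\to\wtl\uu$ maps to zero in $\wtl\uu_{b,4s^2r}$;
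\item $l_b(z)\leq|z|\leq2s\,l_b(z)$ for all $z\in Z$.
\end{enumerate}
\end{Prop}

\begin{proof}
For $b=1$, item (1) is Lemma \ref{lem:inj}. Item (2) follows from the preceding paragraph and from the bound $\nu\circ\Phi\leq2sr$ on $(\Lambda^2_\Q\uu_{(r)})_0$.

In general, use the automorphism $t_b$ of $\uu_K$ which multiplies the weight $\beta$ by $\tau^{\beta(b)}$. It maps $\uu_{1,r}$ onto $\uu_{b,r}$, so it suffices to see that it preserves $|\cdot|$. If $x,y$ have weights $\beta,-\beta$ and $f=\tau^{\beta(b)}$, then
\[
\Phi(t_bx\wedge t_by)=\Phi(x\wedge y)-2\kappa(x,y)\,df/f.
\]
The correction is a $K$-linear function of the first component, and $\nu(df/f)\leq0$. So neither $t_b$ nor its inverse increases $|\cdot|$.
\end{proof}

\subsection{The size of $\widehat Z$}

We now prove the second assertion of Theorem \ref{thm:technical}. By Proposition \ref{prop:control}, $\widehat Z$ is the Hausdorff completion of $(Z,|\cdot|)$. If $\Kill(\uu)_0=0$, then \eqref{eq:Z} gives $Z=\Ho_2(\uu)_0\otimes K$. This settles the vanishing statement.

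Suppose that $\zeta$ is a real cycle with nonzero class in $\Ho_2(\uu)_0$. The first component defines a map $Z\to\Ho_2(\uu)_0\otimes K$, and the image of $z$ has $\nu^+\leq|z|$. It shows that the elements $(\tau^r\zeta,0)$, $r>0$, are $\Q$-independent in $\widehat Z$.

Suppose that $0\neq m\in\Kill(\uu)_0$. Choose an $\R$-linear derivation $\delta$ of $F$ with $\delta\xi_0=1$. It commutes with $\theta$ on $\mathbb K$. The map $\eta\mapsto\theta(\delta\eta)-\delta(\theta\eta)$ from $\Omega$ to $\mathbb K$ does not increase $\nu$, and it kills $dK$ and $K\,d\R$. Applied to the second component of $\cE$, it therefore kills $\im D$, by \eqref{eq:D}. It sends $(0,m\otimes\tau^rd\xi_0)$ to $m\otimes r\tau^r$. So these elements, for $r>0$, are $\Q$-independent in $\widehat Z$.

\section{The geometric loops}\label{sec:loops}

Formula \eqref{eq:rho} defines a pseudometric $\wtl\rho$ on $\wtl U\times B$. Let $\wtl X$ be its Hausdorff completion, on which $\wtl U$ acts by isometries. Each \emph{sheet} $b\mapsto[g,b]$ is an isometric copy of $B$. If $x=\sum x_\beta$ has no component of weight zero, then
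\begin{equation}\label{eq:fix}
[g\exp x,b]=[g,b]\quad\text{whenever }\nu(x_\beta)\leq\beta(b)\text{ for all }\beta.
\end{equation}
The implied constants in this section depend only on $G$.

\subsection{Filling loops in $\wtl X$}

An \emph{elementary path} is a finite concatenation of paths lying in sheets, in which each change of sheet goes from $(g,b)$ to $(g\exp x,b)$ for some $x\in\vv_\alpha\otimes K_{\alpha(b)}$. It is \emph{closed} if its endpoints agree in $\wtl U\times B$.

\begin{Lem}\label{lem:paths}
Two points of $\wtl U\times B$ at distance less than $r$ are joined by an elementary path of diameter $O(r)$.
\end{Lem}

\begin{proof}
Let the points be $(g,b)$ and $(g',b')$. Then $g^{-1}g'\in\Gamma_{b,r}$ is a product of elements $\exp x$ with $x\in\vv_\alpha\otimes K_{\alpha(b)+r}$. For each factor, travel a distance $O(r)$ from $b$ to a point where $\alpha\geq\alpha(b)+r$, change sheet, and come back. End with a geodesic from $b$ to $b'$. All partial products lie in $\Gamma_{b,r}$, which bounds the diameter.
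\end{proof}

\begin{Lem}\label{lem:discs}
A closed elementary path of diameter at most $r$ bounds a disc of diameter $O(r)$.
\end{Lem}

\begin{proof}
We may assume that the path starts at $(1,b)$. Its changes of sheet $x_1,\dots,x_n$ lie in $\uu_{b,r}$, and $\prod\exp x_j=1$ in $\wtl U$. Put $R=4s^2r$. By Proposition \ref{prop:control}(1) and Theorem \ref{thm:amalgam}, this relation holds in the amalgam of the tame subgroups $H_\sigma$ of $\exp\uu_{b,R}$.

Let $Q$ be the convex hull, in exponential coordinates centered at $b$, of the ball of radius $CR$ around $b$. Using dilations, we see that $Q$ has diameter $O(R)$. We choose the constant $C$ so that, for each $\sigma$, the set
\[
Q_\sigma=\{b'\in Q:\beta(b')\geq\beta(b)+sR\text{ for all weights with }\sigma(\beta)>0\}
\]
is nonempty. The set $Y=\{[g,b']:g\in\Gamma_{b,R},\,b'\in Q\}$ has diameter $O(r)$.

Consider the pairs $(g,\gamma)$, where $g\in\Gamma_{b,R}$ and $\gamma$ is a homotopy class of paths in $Y$ from $[1,b]$ to $[g,b]$. They form a group under $(g,\gamma)(g',\gamma')=(gg',\gamma\cdot g\gamma')$. Given $g=\exp x\in H_\sigma$, define such a pair $\lambda(g)$ as follows. Travel in the sheet $1$ to a point $b'\in Q$ where $\nu(x_\beta)\leq\beta(b')$ for all $\beta$, and return in the sheet $g$. This is a path by \eqref{eq:fix}.

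The admissible points $b'$ form a convex set containing $Q_\sigma$. So $\lambda(g)$ depends on no choice, and in particular not on $\sigma$. Using a single $b'\in Q_\sigma$ for all $g\in H_\sigma$ shows that $\lambda$ is a homomorphism on $H_\sigma$. Hence $\lambda$ extends to the amalgam. Since $Q$ is convex, our loop represents $\prod\lambda(\exp x_j)=1$. It is thus null-homotopic in $Y$.
\end{proof}

\begin{Prop}\label{prop:sc}
The space $\wtl X$ is path-connected and simply connected.
\end{Prop}

\begin{proof}
Path-connectedness follows from Lemma \ref{lem:paths} by concatenating along Cauchy sequences. Let $\gamma$ be a loop. Take a locally finite triangulation of the open unit disc whose mesh tends to zero at the boundary, and in which $0$ is not a vertex. Send each vertex $v$ to a point of $\wtl U\times B$ within $1-|v|$ of $\gamma(v/|v|)$. Extend over the edges by Lemma \ref{lem:paths} and over the triangles by Lemma \ref{lem:discs}. By uniform continuity of $\gamma$, this can be done so that the diameters of the images of the triangles tend to zero at the boundary. We obtain a continuous extension of $\gamma$.
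\end{proof}

\subsection{Back to the cone}

Let $q:\wtl X\to X$ be the natural $1$-Lipschitz map. By Proposition \ref{prop:control}(2), an element $z\in Z$ moves every point of $\wtl X$ by a distance between $|z|/2s$ and $|z|$. So the action extends to a free isometric action of $\widehat Z$, with the same bounds and with closed orbits. As $\Gamma_{b,r}$ maps onto $\exp\uu_{b,r}$, we have
\[
\inf_{z\in Z}\wtl\rho(x,zy)\leq2\rho(qx,qy),
\]
first on $\wtl U\times B$ and then everywhere by density. Thus $q$ maps the complete space $\wtl X/\widehat Z$ bi-Lipschitzly onto a dense subset of $X$, hence onto $X$.

Let $\widehat Z_r=\{z\in\widehat Z:|z|\leq r\}$. Nontrivial elements of $\widehat Z/\widehat Z_r$ move each point of $\wtl X/\widehat Z_r$ by at least $r/2s$, so $\wtl X/\widehat Z_r\to X$ is a covering. The orbits of $\widehat Z_r$ are closed and have diameter at most $r$. Hence the complete space $\wtl X$ is the inverse limit of these coverings, and paths and homotopies lift uniquely through $q$. Proposition \ref{prop:sc} now gives $\pi_1(X)\cong\widehat Z$. This proves Theorems \ref{thm:technical} and \ref{thm:main}.

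\section{Higher spheres}\label{sec:spheres}

This section is purely combinatorial. Homology has rational coefficients.

\subsection{Tame complexes}

Let $\lf$ be a finite-dimensional Lie algebra over $\Q$, graded by $\N^{k+1}\setminus\{0\}$ and generated by elements $x_0,\dots,x_k$, possibly zero, whose degrees are the basis vectors. Put $L=\exp\lf$, and call the subgroups $\exp\Q x_i$ the \emph{letters}. Fix a linear map $\wt:\R^{k+1}\to V$, and let $\alpha_i$ be the weight of $x_i$. For a set $J$ of indices we have $L=M^J\rtimes L^J$, where $L^J$ is generated by the letters in $J$ and $M^J$ is the normal closure of the others.

A set $S$ of degrees of $\lf$ is \emph{closed} if it contains each degree of $\lf$ which is a sum of two elements of $S$. It then defines a subgroup $L_S$. Let $g(S)$ be the number of \emph{indecomposables} of $S$, meaning elements which are not such sums. They generate the same convex cone as $S$.

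Let $E=E(L)$ be the full simplicial complex on the set $L$. For chains and products we use the corresponding simplicial set of tuples, on which $L$ acts freely. The \emph{support} of a simplex $(g_0,\dots,g_n)$ is the least closed $S$ such that all $g_i^{-1}g_j$ lie in $L_S$. Let $\partial E$ consist of the simplices whose support is not the set of all degrees. For finite $P\subset V$, let $T(V,P)$ consist of the simplices whose support $S$ makes $\wt(S)\cup P$ tame.

Given a subspace $W\subset V$ and a closed set $S_0\subset\wt^{-1}(W)$, let $P'$ be the image of $P\setminus W$ in $V/W$. The \emph{stratum} $(W,S_0)$ consists of the simplices whose support $S$ satisfies two conditions: $S\cap\wt^{-1}(W)=S_0$, and the image of $\wt(S\setminus S_0)$ in $V/W$ forms a tame set with $P'$. It spans a subquotient of the chain complex $C_*(E)$.

\begin{Lem}\label{lem:strata}
The $n$-th homology of this stratum has a finite filtration by $L$-modules, whose factors are subquotients of direct sums of copies of $\Ho_a(T(V/W,P'))$ with $a\leq n-g(S_0)$.
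\end{Lem}

\begin{proof}
Put $H=L_{S_0}$ and $T'=T(V/W,P')$. The group $H$ normalizes each subgroup $L_\sigma$ which is tame for the grading in $V/W$, so it acts on $T'$ on the right. The decompositions $L_\sigma\rtimes H$ show that $((g_i),(h_i))\mapsto(g_ih_i)$ identifies $T'\times_HE(H)$ with the union of the strata $(W,S_1)$, $S_1\subset S_0$. Moreover $S_1$ is the support of $(h_i)$. By Eilenberg--Zilber, the complex of our stratum is equivalent to
\[
C_*(T')\otimes_{\Q[H]}C_*(E(H),\partial E(H)).
\]
Each indecomposable $m\in S_0$ gives a homomorphism $H\to\lf_m$, and $\partial E(H)$ consists of the simplices on which one of these is constant. So the pair $(E(H),\partial E(H))$ is the product of a contractible factor and of the $g(S_0)$ pairs $(E(\lf_m),\lf_m)$. Each of the latter has homology in degree $1$ only. Thus $C_*(E(H),\partial E(H))$ is a free complex with no homology below degree $g(S_0)$. It is homotopy equivalent to a projective complex starting in that degree, and the lemma follows.
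\end{proof}

\subsection{A first bound on homology}

Let $\cC_n(V,P)$ be the class of $\Q[L]$-modules having a finite filtration with the following property. For each factor there is a subspace $V'\supset P$ of dimension at most $n+|P|$, such that every letter with $\alpha_i\notin V'$ acts trivially on that factor. This class is stable under subquotients, extensions, and direct sums of copies of one module.

\begin{Prop}\label{prop:crude}
For all $a\geq0$, we have $\Ho_a(T(V,P))\in\cC_a(V,P)$.
\end{Prop}

\begin{proof}
We use induction on $\dim V$, and then on $a$. We may assume that $P$ is tame. Write $T=T(V,P)$ and $\mathcal H=\Ho_a(T)$, and call a module \emph{small} if it lies in $\cC_a(V,P)$. By Lemma \ref{lem:strata} and induction, for $W\neq0$,
\begin{equation}\label{eq:stratum}
\Ho_n(\text{stratum }(W,S_0))\in\cC_{n+\dim W-g(S_0)-|P\cap W|}(V,P).
\end{equation}
Let $L^\circ$ be the subgroup of weight zero. It acts on $T$ on the right.

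\emph{Step 1: the coinvariants $\mathcal H_{L^\circ}$ are small.} To a simplex of support $S$, attach the largest subspace $W$ of the convex cone generated by $\wt(S)\cup P$, and the set $S_0=S\cap\wt^{-1}(W)$. This partitions $E$ into finitely many strata. They come from a filtration, since $W$ and $S_0$ can only decrease on faces. The strata with $W=0$ make up $Y=T\times_{L^\circ}E(L^\circ)$.

In the other strata, $\wt(S_0)\cup(P\cap W)$ positively spans $W$, so $g(S_0)+|P\cap W|\geq\dim W+1$. By \eqref{eq:stratum}, $\Ho_{a+1}(E,Y)$ is small, and hence so is $\Ho_a(Y)$. We conclude by the spectral sequence $\Ho_p(L^\circ;\Ho_q(T))\Rightarrow\Ho_{p+q}(Y)$ and induction on $a$.

\emph{Step 2: removing the letters of weight zero.} Let $J=\{i:\alpha_i=0\}$, $M=M^J$ and $M^\circ=M\cap L^\circ$, so that $L^\circ=M^\circ\rtimes L^J$. Each simplex of $T$ lies in a coset of $M$. On the right, $M^\circ$ preserves these cosets and $L^J$ permutes them simply transitively. Hence $\mathcal H_{M^\circ}\cong\Q[L/M]\otimes\mathcal H_{L^\circ}$, with the diagonal action. This is small, because letters of nonzero weight act trivially on $L/M$.

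\emph{Step 3: comparison with a quotient by a line.} Let $\ell\subset V$ be a line, and let $T_\ell=T(V/\ell,P\bmod\ell)\subset T$. We claim that $\Ho_a(T,T_\ell)$ is small. Stratify as in Step 1, now using the cone generated by $\wt(S)\cup P\cup\ell$. Then $T\setminus T_\ell$ is the union of the strata in which $\wt(S_0)\cup(P\cap W)$ is nonempty and tame. This set positively spans $W/\ell$, so $g(S_0)+|P\cap W|\geq\dim W$. The claim follows from \eqref{eq:stratum}.

\emph{Step 4: conclusion.} Let $L^+_\ell$ and $L_\ell^-$ be the subgroups attached to the two open rays of $\ell$. Right multiplication by $y\in L_\ell^\pm$ preserves $T_\ell$. On $T_\ell$ it is homotopic within $T$ to the inclusion, through the simplices $(g_0,\dots,g_i,g_iy,\dots,g_ny)$. So if $z\in L^\circ\cap\langle L^+_\ell,L^-_\ell\rangle$, then $z-1$ kills the image of $\Ho_a(T_\ell)$ in $\mathcal H$. Hence $\mathcal H(z-1)$ is a subquotient of $\Ho_a(T,T_\ell)$.

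By Lemma \ref{lem:brackets} with $W=0$, such elements $z$ generate $M^\circ$, and finitely many lines suffice. So the kernel of $\mathcal H\to\mathcal H_{M^\circ}$ is small, and therefore $\mathcal H$ is small.
\end{proof}

\subsection{Saving one letter}

From now on $\alpha_0,\dots,\alpha_k$ are as in Theorem \ref{thm:higher}, and $V$ is their span. Any $k$ of them are independent. Put $T=T(V,\emptyset)$. Let $\cA_n$ be the class of modules having a finite filtration such that at most $n$ letters act nontrivially on each factor. A tensor product of modules in $\cA_m$ and $\cA_n$ lies in $\cA_{m+n}$.

\begin{Prop}\label{prop:fine}
For $1\leq j<k$, we have $\Ho_j(T)\in\cA_{j-1}$.
\end{Prop}

\begin{proof}
Fix a set $J$ of $j$ indices. The span $W$ of their weights contains no other $\alpha_i$. Put $M=M^J=\exp\mm$. Let $\cD$ be the class of modules having a finite filtration such that, on each factor, some letter of $J$ acts trivially. It suffices to prove that $\Ho_j(T)\in\cD$, and then to take a common refinement over all $J$.

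\emph{Reduction to $M\backslash T$.} The functors $\Ho_p(M;-)$ preserve $\cD$. Indeed, let a letter act trivially on a module $\mathcal F$, and let $M'$ be the intersection of its normal closure with $M$. The letter centralizes $M/M'$, and $L$ acts unipotently on the finite-dimensional spaces $\Ho_q(M')$. So the terms $\Ho_p(M/M';\Ho_q(M')\otimes\mathcal F)$ of the Hochschild--Serre spectral sequence lie in $\cD$.

Assume that $\Ho_j(M\backslash T)\in\cD$. By Proposition \ref{prop:crude}, $\Ho_q(T)\in\cD$ for $q<j$, so the spectral sequence of $T\to M\backslash T$ gives $\Ho_j(T)_M\in\cD$. The same proposition filters $\Ho_j(T)$ with factors which either lie in $\cD$ or are fixed by $M$. We descend along this filtration. If $\mathcal H'$ is a term with $\Ho_j(T)/\mathcal H'\in\cD$, the exact sequence
\[
\Ho_1(M;\Ho_j(T)/\mathcal H')\to\mathcal H'_M\to\Ho_j(T)_M
\]
shows that $\mathcal H'_M\in\cD$. So the next factor lies in $\cD$ in both cases. Hence $\Ho_j(T)\in\cD$.

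\emph{A spectral sequence for $M\backslash T$.} The chain complex of $M\backslash T$ is the homotopy colimit, over closed sets $S$ with tame weights, of the bar complexes of $L_S=M_S\rtimes L^J_S$ with coefficients in $\Q[L^J]$. We use the functorial form of Nomizu's theorem: the rational bar complex of the group $\exp\mathfrak n$, for $\mathfrak n$ nilpotent of finite dimension over $\Q$, is linked to the Chevalley--Eilenberg complex $\Lambda\mathfrak n$ by natural quasi-isomorphisms (see \cite[\S5]{SW}). We may thus use instead the bar complexes of $L^J_S$ with coefficients in $\Q[L^J]\otimes\Lambda\mm_S$.

Filter $\Lambda\mm$ by the total degree in the generators $x_i$. The group $L^J$ acts trivially on the factors. Fix a homogeneous basis of $\mm$. For an exterior monomial $e_I$ in this basis, let $P_I$ be the set of weights of its entries. Let $T^J(P)$ be the complex $T(V,P)$ of the group $L^J$. The associated graded of our homotopy colimit is equivalent to the subcomplex
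\[
\bigoplus_Ie_I\otimes C_*(T^J(P_I))\ \subset\ \Lambda\mm\otimes C_*(E(L^J)).
\]
Its homology is the limit of a spectral sequence with $E^1_{p,q}=\bigoplus_{|I|=p}e_I\otimes\Ho_q(T^J(P_I))$, where $d^1$ is induced by the bracket. It remains to show that $E^2_{p,q}\in\cD$ when $p+q=j$.

\emph{The terms of total degree $j$.} For $I=\emptyset$ the term vanishes, since $T^J(\emptyset)=E(L^J)$. If $P_I\not\subset W$, no subspace of dimension at most $j$ contains both $P_I$ and $W$. So the term lies in $\cD$, by Proposition \ref{prop:crude}.

Finally, let $P_I\subset W$ and write $e_I=z\wedge e_{I'}$. By Lemma \ref{lem:brackets}, $z=\sum[x,y]$ with $x,y\in\mm$ homogeneous of weights outside $W$. In a linear relation among $\wt x$, $\wt y$ and elements of $W$, the first two have equal coefficients. Hence $T^J(P_{I'}\cup\{\wt x,\wt y\})=T^J(P_I)$. For $h\in\Ho_q(T^J(P_I))$, we can therefore form
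\[
d^1\Big(\sum x\wedge y\wedge e_{I'}\otimes h\Big).
\]
This equals $\pm e_I\otimes h$ plus terms whose monomials have a weight outside $W$. So $E^1_{p,q}/\im d^1$ is a quotient of the sum of the terms already treated, and lies in $\cD$.
\end{proof}

\subsection{An essential sphere}

We now take for $\lf$ the blow-up of the free $s$-step nilpotent Lie algebra on $x_0,\dots,x_k$. The latter is $2$-tame because $k\geq2$. By Theorem \ref{thm:amalgam}, $L$ is the amalgam of its tame subgroups. This means that the coset complex $T$ is connected and simply connected \cite{AH}.

Let $\chi_i:L\to\Q$ be the coordinates of the abelianization. The complex $\partial E$ contains $T$, and is covered by the full simplices on the fibers of the $\chi_i$. The nerve of this cover is the join $\mathcal J$ of $k+1$ discrete copies of $\Q$. So there is a homotopy equivalence $\partial E\to\mathcal J$. It sends the barycentric simplex $\eta_0\subset\dots\subset\eta_p$ into the simplex with vertices $(i,\chi_i(\eta_0))$, where $i$ ranges over the indices for which $\chi_i$ is constant on $\eta_0$.

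\begin{Prop}\label{prop:sphere}
Some map $\mathbf S^k\to T$ has nonzero class in $\Ho_k(\mathcal J)$.
\end{Prop}

\begin{proof}
Write $\pi_j=\pi_j(T)\otimes\Q$, and let $T_{<j}$ be the Postnikov section keeping the homotopy groups of degree less than $j$. By the Serre spectral sequence, $\Ho_n(T_{<j})$ has a finite filtration by subquotients of modules $\pi_{j_1}\otimes\dots\otimes\pi_{j_p}$, with all $j_t<j$ and $\sum j_t=n$. If $\pi_i\in\cA_{i-1}$ for $2\le i<j$, it follows that $\Ho_n(T_{<j})\in\cA_{n-2}$ for $n\geq j$, since then $p\geq2$. Consider the exact sequence
\[
\Ho_{j+1}(T_{<j})\to\pi_j\to\Ho_j(T)\to\Ho_j(T_{<j}).
\]
With Proposition \ref{prop:fine}, it gives $\pi_j\in\cA_{j-1}$ for $2\le j<k$, by induction. For $j=k$, it shows that the cokernel of $\pi_k\to\Ho_k(T)$ lies in $\cA_{k-2}$.

Next, $\partial E\setminus T$ is a union of strata from Step 1 of the proof of Proposition \ref{prop:crude}, each satisfying $g(S_0)\geq\dim W+1$. That proposition and Lemma \ref{lem:strata} give $\Ho_k(\partial E,T)\in\cC_{k-1}(V,\emptyset)\subset\cA_{k-1}$.

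So the cokernel of $\pi_k\to\Ho_k(\mathcal J)$ lies in $\cA_{k-1}$, and is killed by a product of elements $\exp(x_i)-1$. But $\Ho_k(\mathcal J)$ is a nonzero ideal of the integral domain $\Q[\Q^{k+1}]$, so no such product kills it. Hence the map $\pi_k\to\Ho_k(\mathcal J)$ is nonzero.
\end{proof}

\section{Changing the scale}\label{sec:scale}

We return to the model $X$ of Section \ref{subsec:model}, with base point $o=[1,1]$.

\subsection{Spheres at every scale}

Choose nonzero vectors $X_i\in\vv_{\alpha_i}$. For $r>0$, the assignment $x_i\mapsto\tau^rX_i$ defines a homomorphism $\iota_r:L\to\exp\uu_{1,r}$. On Lie algebras, it sends $\lf_m$ into $\uu_{\wt m}\otimes K_{r|m|}$, where $|m|=\sum m_i$. For a simplex $\eta$ of $T$, put
\[
A_\eta=\{a\in A:\wt(m)(a)\geq|m|\text{ for all $m$ in the support of }\eta\}.
\]
This set is convex, is nonempty by tameness, and decreases as $\eta$ grows. Choose $a_\eta\in A_\eta$, with $a_\eta=0$ for vertices. Define $f_r:T\to X$ on the barycentric simplex $\eta_0\subset\dots\subset\eta_p$ by
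\[
f_r\Big(\sum t_j\eta_j\Big)=\Big[\iota_r(g),\ \exp\Big(r\sum t_ja_{\eta_j}\Big)\Big],\qquad g\in\eta_0.
\]
Since $\sum t_ja_{\eta_j}\in A_{\eta_0}$, this does not depend on $g\in\eta_0$. For the same reason the definitions agree on faces.

Let $\phi:\mathbf S^k\to T$ be given by Proposition \ref{prop:sphere}, based at the vertex $1$, and put $\phi_r=f_r\circ\phi$. This sphere is based at $o$. It has diameter $O(r)$, because the image of $\phi$ lies in a finite subcomplex.

\subsection{Detecting the spheres}

Choose a top simplex $(\gamma_0,\dots,\gamma_k)$ of $\mathcal J$ whose coefficient $d_0$ in the class of $\phi$ is nonzero. Take a linear form on $\uu$ which equals $1$ on $X_i$ and vanishes on $[\uu,\uu]$ and on the other weight spaces. It gives a homomorphism $\chi^K_i:U(K)\to K$ with $\chi_i^K\circ\iota_r=\tau^r\chi_i$. Define $\psi_r:X\to\R^{k+1}$ by
\[
\psi_r([u,b])_i=\pm\big(r-\alpha_i(b)\big)^+,
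\]
with the sign $+$ exactly when $\nu(\chi^K_i(u)-\tau^r\gamma_i)<r$.

If $[u',b']$ is at distance less than $r-\alpha_i(b)$ from $[u,b]$, then $\nu(\chi_i^K(u)-\chi_i^K(u'))<r$, so the two signs agree. Hence $\psi_r$ is well defined and continuous. It avoids the origin, since for each $b$ some $\alpha_i(b)$ is nonpositive.

\begin{Lem}\label{lem:degree}
The map $\psi_r\circ\phi_r:\mathbf S^k\to\R^{k+1}\setminus\{0\}$ has degree $\pm d_0$. The maps $\psi_r\circ\phi_{r'}$, for $r'<r$, all take values in one convex subset of $\R^{k+1}\setminus\{0\}$.
\end{Lem}

\begin{proof}
Let $\varepsilon_i(\gamma)$ be $1$ if $\gamma=\gamma_i$ and $-1$ otherwise. Map $\mathcal J$ to $\R^{k+1}\setminus\{0\}$, affinely on simplices, by sending $(i,\gamma)$ to $\varepsilon_i(\gamma)$ times the $i$-th basis vector. Composing with $T\to\mathcal J$ gives a map $\psi$ such that $\psi\circ\phi$ has degree $\pm d_0$.

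If $\chi_i$ is not constant on $\eta_0$, then $\alpha_i\geq1$ on $A_{\eta_0}$. So both $\psi$ and $\psi_r\circ f_r$ send the simplex $\eta_0\subset\dots\subset\eta_p$ into the set of nonzero vectors $v$ with $v_i=0$ when $\chi_i$ is not constant on $\eta_0$, and $\varepsilon_i(\chi_i(\eta_0))v_i\geq0$ otherwise. This set is convex, so the two maps are linearly homotopic.

For $r'<r$ we have $\nu(\chi_i^K(\iota_{r'}g))<r$ for all $g\in L$. So the signs are the same as for $u=1$, and the values lie in a fixed orthant with the origin removed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
To a sequence of integers $(c_n)_{n\geq1}$, associate the infinite concatenation of the spheres $c_n\phi_{1/n}$ along the first coordinate of the cube $[0,1]^k$. It is continuous, as the diameters tend to zero. This defines a homomorphism $\Z^\N\to\pi_k(X,o)$. Indeed, sums may be formed along the second coordinate, and the $n$-th homotopy needed stays in the image of $\phi_{1/n}$.

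Let $c_n$ be the first nonzero term of a sequence. By Lemma \ref{lem:degree}, composing the associated sphere with $\psi_{1/n}$ gives a map of degree $\pm c_nd_0\neq0$. So this sphere is nonzero in $\Ho_k(X;\Z)$.
\end{proof}

\end{document}
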